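# From self-similar trees to random surfaces: a phase transition at dimension 3/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Brownian sphere is obtained from the Brownian tree by running Brownian motion along its branches and gluing points according to these labels. We apply this construction to other trees and find a phase transition. For every fixed point of the equations of Broutin and Sulzbach, the outcome is a real tree when the fixed point has dimension at most 3/2, and a tree of spheres otherwise. The same threshold governs the quadrangulations coded by arbitrary plane trees with uniform volume growth of exponent $d$. For $d<3/2$ they converge to a tree. For $d>3/2$ all their subsequential limits are homeomorphic to one tree of spheres, through maps that are bi-Hölder of every order below one. For every $\Delta>3$, we construct trees whose quadrangulations converge to a topological sphere of Hausdorff dimension $\Delta$.

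## 1 Introduction

A main reason to study continuum random trees is that they encode richer objects. Schaeffer's bijection turns a labelled plane tree into a quadrangulation, and its continuous version turns the Brownian tree into the Brownian sphere [12, 7]. That space has dimension four [7], is homeomorphic to the sphere [10, 13], and is the scaling limit of uniform quadrangulations [8, 14].

Broutin and Sulzbach [2] placed the Brownian tree in a large family of self-similar trees defined by fixed point equations. The family includes the dual tree of the recursive triangulation of Curien and Le Gall [4]. Each of these trees can be fed into the construction of the Brownian sphere, which raises three questions.

(i) *For which trees is the outcome a surface?*

(ii) *What is its dimension?*

(iii) *Does it describe the scaling limits of planar maps?*

The closest earlier work is by Archer, Carrance and Ménard [1]. They apply the construction to stable trees, compute the dimension of the subsequential limits, and conjecture that these limits are unique and spherical. Stable trees have dimension at least two, and their analysis rests on the branching property. Lionni and Marckert [11] proposed iterating the construction in order to reach higher dimensions.

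We show that the answer to (i) depends only on the dimension of the tree, and changes at $3/2$. Above this value no Markov property, re-rooting invariance or self-similarity is needed: the tree may be deterministic, and we use only the volumes of its balls.

**Organization of the paper.** Section 2 introduces the objects and Section 3 states the results. Section 4 proves the collapse onto a tree. Section 5 treats quadrangulations and the surface phase. Section 6 constructs the spheres. Two technical proofs are in the appendix.

## 2 Settings and preliminaries

### 2.1 Labelled real trees and their quotients

Let $(T,d_T)$ be the real tree coded by a non-zero continuous excursion $g$ on $[0,1]$. Write $\bar s$ for the point coded by time $s$, and $[\![x,y]\!]$ for segments. All our trees have finite upper Minkowski dimension. The *labels* are the centred Gaussian process $Z$ on $T$ with
$$Z(\bar 0)=0,\qquad \mathbf E(Z(x)-Z(y))^2=d_T(x,y).$$
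By Dudley's bound, $Z$ is Hölder of every order below $1/2$. Write $Z_s=Z(\bar s)$, view $[0,1]$ as a circle, and set
$$D^\circ(s,t)=Z_s+Z_t-2\max\Big(\min_{[s,t]}Z,\ \min_{[t,s]}Z\Big).$$

A *chain* from $x$ to $y$ is a sequence of *steps* $(s_i,t_i)_{i\le m}$ with $\bar s_1=x$, $\bar t_i=\bar s_{i+1}$ and $\bar t_m=y$. Its *cost* is $\sum_i D^\circ(s_i,t_i)$. Let $D^*(x,y)$ be the infimum of the costs, and let
$$\mathbf M=(T/\{D^*=0\},\,D^*).$$
This is a compact geodesic space in which all minima of $Z$ form one point $x_*$. The first hitting times of lower levels after time $s$ trace the *simple geodesic* from $\bar s$ to $x_*$. Along it, $Z$ decreases at unit speed.

The *cactus* pseudo-metric is
$$D_C(x,y)=Z(x)+Z(y)-2\min_{[\![x,y]\!]}Z .$$
It satisfies $D_C\le D^*$, and its quotient is a real tree [5].

### 2.2 Quadrangulations

Let $\mathbf t$ be a finite plane tree. Give its root the label $0$, and its edges independent label increments, uniform on $\{-1,0,1\}$. Add a vertex $v_*$ whose label is one less than the minimum. Join each corner to the next corner in contour order with a smaller label, or to $v_*$ if there is none. These new edges form a quadrangulation $Q(\mathbf t)$.

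Its graph distance satisfies the discrete versions of the two bounds above: it is at least $D_C$ and at most $D^\circ+2$. See [9, Section 5].

### 2.3 Volume growth and approximations

We say that $T$ is *$d$-regular* if it carries a probability measure $\mu$ such that, for every $\delta>0$, there is $C_\delta$ with
$$C_\delta^{-1}\rho^{d+\delta}\le\mu(B(x,\rho))\le C_\delta\,\rho^{d-\delta}\qquad\text{for all }x\text{ and all }0<\rho\le1. \tag{1}$$

Consider plane trees $\mathbf t_n$ with edges of length $1/a_n$, where $a_n\to\infty$. They form a *$d$-regular approximation* of $T$ if two conditions hold.

- Their contour functions, reparametrized by continuous non-decreasing maps defined on $[0,1]$, converge uniformly to $g$.
- They carry probability measures satisfying (1) for $20/a_n\le\rho\le1$, with constants independent of $n$.

In that case $T$ is $d$-regular. Conversely, every $d$-regular tree has such an approximation. Indeed, the successive passages of $g$ at distinct points of $\mathbb Z/n$ define a Dyck path within $2/n$ of $g$. The tree it codes distorts distances by at most $10/n$, so $\mu$ can be transferred to it.

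Put $b_n=\sqrt{2a_n/3}$. Let $Z_n$ and $D_n$ be the labels and the graph distance of $Q(\mathbf t_n)$, both divided by $b_n$. Through the contour, we regard them as functions on $[0,1]$ and $[0,1]^2$.

### 2.4 Trees described by recursive decompositions

We recall the setting of [2]. Let $\Gamma$ be a plane tree with at least two nodes, and let $(\mathcal R,\mathcal S)$ be a random pair of probability vectors indexed by $\Gamma$, with positive entries. Define $\alpha\in(0,1)$ by
$$\mathbf E\sum_{i\in\Gamma}\mathcal R_i^\alpha\sum_{j\text{ in the subtree of }i}\mathcal S_j=1.$$

Take independent copies $T^i$ of $T$. Multiply distances in $T^i$ by $\mathcal R_i^\alpha$ and masses by $\mathcal S_i$. Sample a point $\eta_i$ from the mass measure of $T^i$, and glue to it the roots of the copies indexed by the children of $i$. Up to a constant factor, there is a unique non-zero random excursion whose law is preserved by this operation [2, Theorem 1]. We call the tree it codes a *fixed point of exponent $\alpha$*.

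Iterating gives a piece $T_\vartheta\subset T$ for each word $\vartheta$ over $\Gamma$. This piece is a copy $T^\vartheta$ of $T$ scaled by $V(\vartheta)^\alpha$, where $V(\vartheta)$ is the product of the weights $\mathcal R$ along $\vartheta$. The copy is independent of the variables attached to words that do not begin with $\vartheta$. We use the following facts [2, Theorem 1, Proposition 7, Lemma 17].

- The diameter of $T$ has all moments, $g>0$ on $(0,1)$, and the mass measure has no atoms.
- The piece $T_\vartheta$ is coded by $c_\vartheta+1$ intervals. Here $c_\varnothing=0$, and $c_{\vartheta i}$ is distributed as $\mathbf 1_{\{i\text{ is not a leaf}\}}+\mathrm{Bin}(c_\vartheta,\mathcal S_i^\vartheta)$.

For $\gamma<\alpha$ and large $p$, the quantity $\mathbf E\sum_{|\vartheta|=n}(V(\vartheta)^{\alpha-\gamma}\operatorname{diam}T^\vartheta)^p$ decays geometrically in $n$. So almost surely there is $C$ with
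$$\operatorname{diam}T_\vartheta\le C(1+|\vartheta|)^{-2}V(\vartheta)^\gamma\qquad\text{for all }\vartheta. \tag{2}$$

### 2.5 Trees of spheres

A *cactoid* is a locally connected continuum whose maximal cyclic subsets are homeomorphic to the 2-sphere. In a cactoid, every simple closed curve lies in an embedded sphere. A non-degenerate cactoid without cut points is a sphere. We call a cactoid a *tree of spheres* if its embedded spheres have dense union. Every non-empty open subset then contains a disc.

By a theorem of Whyburn ([15]; see [6, Theorem 2.3]), a Gromov–Hausdorff limit of length spaces homeomorphic to the sphere is a cactoid. A quadrangulation is within bounded distance of such a length space [13]. Hence scaling limits of quadrangulations are cactoids.

## 3 Main results

### 3.1 The phase transition for fixed points

**Theorem 1.** *Let $T$ be a fixed point of exponent $\alpha$. Almost surely, $\mathbf M$ has Hausdorff dimension $2/\alpha$, and:*

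*i) if $\alpha\ge2/3$, then $D^*=D_C$, so $\mathbf M$ is a real tree;*

*ii) if $\alpha<2/3$, then $\mathbf M$ is a tree of spheres.*

The next result links fixed points to the deterministic setting.

**Proposition 2.** *Every fixed point of exponent $\alpha$ is almost surely $1/\alpha$-regular.*

In particular, the Hausdorff and Minkowski dimensions of $T$ always equal $1/\alpha$. In [2, Theorems 4 and 5] this was shown under density and negative moment assumptions on $\mathcal R$.

### 3.2 Scaling limits of quadrangulations

**Theorem 3.** *Let $(\mathbf t_n)$ be a $d$-regular approximation of $T$. Then $(Z_n,D_n)$ is tight. Along any subsequence on which it converges in law to $(Z,D)$, the rescaled quadrangulations converge to $(T/\{D=0\},D)$ in the Gromov–Hausdorff sense. Almost surely, $D_C\le D\le D^*$, and the three quotients have Hausdorff dimension $2d$. Moreover:*

*i) if $d<3/2$, then $D_C=D=D^*$, so the whole sequence converges to a real tree;*

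*ii) if $d>3/2$, then for every $\varepsilon>0$ there is a finite random $C$ such that*
$$D\le D^*\le C\,D^{1-\varepsilon}.$$
*Every subsequential limit is then homeomorphic to $\mathbf M$, which is a tree of spheres.*

So regular trees produce no sphere of dimension below three. Every dimension above three does occur.

**Theorem 4.** *Let $d>3/2$.*

*i) There is a $d$-regular approximation for which $D=D^*$ and $\mathbf M$ is almost surely homeomorphic to the sphere. Its quadrangulations converge, without passing to a subsequence, to a sphere of Hausdorff dimension $2d$.*

*ii) There is a $d$-regular tree for which $\mathbf M$ almost surely has cut points.*

Part ii) shows that "tree of spheres" cannot be replaced by "sphere" in Theorem 3. We do not prove $D=D^*$ for general trees with $d>3/2$, and we do not determine which fixed points give cut points. The critical case $d=3/2$ is settled only for fixed points.

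### 3.3 First applications

The dual tree of the recursive triangulation has $\alpha=(\sqrt{17}-3)/2<2/3$. It therefore gives a tree of spheres of dimension $(\sqrt{17}+3)/2\approx3.56$. Its homogeneous variant [2] has $\alpha=1/3$ and gives a tree of spheres of dimension six.

Both phases occur already when $\Gamma$ has two nodes and $\mathcal R=\mathcal S=(s,1-s)$. In that case $\mathbf M$ is a tree exactly when $s^{2/3}+(1-s)^{5/3}\ge1$. This holds for small $s$ and fails for $s=1/2$.

By [10] and Theorem 3, for every $2$-regular approximation of the Brownian tree, all subsequential limits are spheres.

### 3.4 Overview of the main techniques

A level line of $Z$ crosses about $\varepsilon^{-(2d-2)}$ branches that descend by $\varepsilon$ below it, and passing from one to the next costs about $\varepsilon$. The total cost is $\varepsilon^{3-2d}$, which explains the threshold. Below the threshold this count is essentially the proof. At the threshold we add a contraction argument based on the fixed point equation.

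Above the threshold we must also rule out shortcuts at every scale, down to the lattice. We show that a short path crossing many branches has a much shorter subpath that crosses even more branches at a finer scale. This is eventually impossible. The idea of renormalizing horizontal distances against vertical ones comes from the work of Curien, Hutchcroft and Nachmias on causal maps [3]. They use the independence in a Galton–Watson tree, whereas here all independence has to come from the labels.

## 4 Proofs of the collapse results

### 4.1 The cost of following a level line

Fix $z>0$ and put $h=-z$. A point $x$ is *alive* if $Z>h$ on $[\![\bar0,x]\!]$. It is an *exit* if $Z(x)=h$ and its strict ancestors are alive. By the reflection principle, for every $x$ and every $u>0$,
$$\mathbf P(x\text{ is alive and }Z(x)\le h+u)\le C(u/z)^2. \tag{3}$$

Define $D^+$ like $D^*$, but using only arcs that do not wrap around the circle. Let $\sigma$ and $\sigma'$ be the first and last times at which $Z=h$. Set $X(z)=D^+(\bar\sigma,\bar\sigma')$, with $X(z)=0$ if $h$ is not attained. Passing through the root shows that $X(z)\le2z$.

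An interval $(s,t)$ on which $g>g(s)=g(t)$ codes a *fringe subtree* $P$ with *base* $\bar s$. Let $X_P$ be the function $X$ for this subtree. Let $\mathcal P$ be a family of fringe subtrees with disjoint intervals, and let $T'$ be the subtree coded by the remaining times. We call $\mathcal P$ *admissible* if, for some $d'<3/2$:

- $T'$ can be covered by $O(\rho^{-d'})$ balls of radius $\rho$;
- only $O(\rho^{-d'})$ members of $\mathcal P$ have diameter above $\rho$.

**Lemma 5.** *Let $\mathcal P$ be admissible and let*
$$\Sigma(z)=\sum_{P\in\mathcal P\text{ with alive base}}X_P\big(Z(\text{base of }P)-h\big).$$
*Almost surely, if $h$ is attained, then $D^+(\bar\sigma,x)\le\Sigma(z)$ for $x=\bar\sigma'$ and for every exit $x\in T'$.*

*Proof.* We may assume $d'>1$. Fix a small $\delta>0$ and let $\varepsilon\to0$. Call $P$ *big* if its diameter exceeds $\varepsilon^2$. We count two kinds of obstacles.

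The first kind are the exits in $T'$ with a descendant at distance more than $3\varepsilon^2$. Let $\mathcal A$ consist of an $\varepsilon^2$-net of $T'$ and the bases of the big $P$, so that $\#\mathcal A=O(\varepsilon^{-2d'})$. Each such exit has a descendant in $\mathcal A$ within distance $3\varepsilon^2$. This is a net point if the exit has a descendant in $T'$ at distance $2\varepsilon^2$, and a base otherwise. Distinct exits give distinct points of $\mathcal A$. The ancestor of that point at distance $4\varepsilon^2$ is alive, and by Hölder continuity its label is at most $h+\varepsilon^{1-2\delta}$. By (3), with probability tending to one there are at most $\varepsilon^{2-2d'-5\delta}$ such exits.

The second kind are the big $P$ that have an alive base and contain an exit. With finitely many exceptions, not depending on $\varepsilon$, the base of such a $P$ has label at most $h+(\operatorname{diam}P)^{1/2-\delta}$. By (3), the expected number of big $P$ with an alive base this low is of order at most
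$$\sum_{P\text{ big}}(\operatorname{diam}P)^{1-2\delta}=O(\varepsilon^{2-2d'-4\delta}).$$

To an exit of the first kind, attach the interval that codes its descendants. To an obstacle $P$, attach the interval between its first and last times at level $h$. These intervals have $Z=h$ at both ends, and they can be crossed at costs $0$ and $X_P$ respectively. Every point with label at most $h$ descends from an exit, so outside these intervals $Z\ge h-\varepsilon^{1-2\delta}$. A step from one interval to the next therefore costs at most $2\varepsilon^{1-2\delta}$. Following the contour from $\sigma$ to $x$ gives
$$D^+(\bar\sigma,x)\le\Sigma(z)+O(\varepsilon^{3-2d'-7\delta}),$$
and the exponent is positive for small $\delta$. ∎

**Lemma 6.** *Suppose that any two points of some countable dense subset of $T$ lie in $T'$ for an admissible family whose functions $X_P$ vanish almost everywhere, almost surely. Then $D^*=D_C$ almost surely. In particular, this holds if $T$ has upper Minkowski dimension below $3/2$.*

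*Proof.* Let $x,y$ be two such points, and let $m$ be the almost surely unique minimum point of $Z$ on $[\![x,y]\!]$. Re-root the contour at $x$. The members of $\mathcal P$ remain fringe subtrees.

By Lemma 5 and Fubini's theorem, for almost every $z<Z(x)-Z(m)$, the first point $x_z$ of $[\![x,y]\!]$ with label $Z(x)-z$ satisfies $D^*(\bar\sigma,x_z)=0$. Since $D^*(x,\bar\sigma)\le z$, letting $z$ increase gives $D^*(x,m)\le Z(x)-Z(m)$. The same holds for $y$, so $D^*(x,y)\le D_C(x,y)$. Both sides are continuous, which proves the first claim. For the last claim, take $\mathcal P$ empty. ∎

### 4.2 Fixed points: Proof of Theorem 1 i)

Let $\alpha\ge2/3$ and fix $m\ge1$. Call a word $\vartheta$ *selected* if $|\vartheta|\ge m$, $c_\vartheta=0$, and no shorter prefix has both properties. The selected pieces form a family $\mathcal P_m$ of fringe subtrees. Call a word *open* if it has no selected prefix, itself included.

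*The family $\mathcal P_m$ is admissible.* Choose successive letters with probabilities $\mathcal R_i^\vartheta$. Along the resulting word, $c_\vartheta$ is a Markov chain with $\mathbf E[c'\mid c]\le1+qc$, where $q=\mathbf E\sum_i\mathcal R_i\mathcal S_i<1$. From any state it jumps to zero with positive probability. Its hitting time of zero after time $m$ thus has an exponential tail. Equivalently, the expected sum of $V(\vartheta)$ over the open words of length $n$ decays exponentially in $n$.

Hölder's inequality gives
$$\sum V(\vartheta)^{1-\eta}\le|\Gamma|^{n\eta}\Big(\sum V(\vartheta)\Big)^{1-\eta}$$
for sums over words of length $n$. Hence, for small $\eta>0$, the sum of $V^{1-\eta}$ over all open words is almost surely finite. So there are $O(v^{\eta-1})$ open words with $V>v$.

Consider the children of these words. They include all selected words with $V>v$. Each point of $T'$ is either the base of a selected child or lies in a child piece with $V\le v$. By (2), $\mathcal P_m$ is admissible with $d'=(1-\eta)/\gamma$, which is below $3/2$ for $\gamma$ close to $\alpha$.

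*A contraction.* Let
$$I=\int_0^\infty z\,\mathbf EX(z)\,dz .$$
We first check that $I<\infty$. Expanding the decomposition gives
$$\max|Z|\le|\Gamma|\sum_{n\ge1}\max_{|\vartheta|=n}V(\vartheta)^{\alpha/2}|G_\vartheta|,$$
where $G_\vartheta$ is the label of the glue point in the unscaled copy $T^\vartheta$. For $p>2/\alpha$, the $L^p$ norms of the terms decay geometrically. So $\max|Z|$ has all moments, and $X(z)\le2z\mathbf 1_{\{z\le\max|Z|\}}$ gives $I<\infty$.

The measure $z\,dz$ is invariant for Brownian motion killed at zero. Also, the labelled copy $T^\vartheta$ is independent of $V(\vartheta)$, of the event that $\vartheta$ is selected, and of the labels on the path to its base. Using $\mathcal P_1$ and Brownian scaling, we obtain
$$\int_0^\infty z\,\mathbf E\Sigma(z)\,dz=I\cdot\mathbf E\sum_{\vartheta\text{ selected}}V(\vartheta)^{3\alpha/2}\le I .$$
Lemma 5 gives $X(z)\le\Sigma(z)$. Therefore $\Sigma(z)=X(z)\le2z$ almost surely, for almost every $z$.

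Suppose that $I>0$, and let $i$ be a leaf of $\Gamma$, so that $T_i\in\mathcal P_1$. For some $c>0$, with positive probability, $X_{T_i}>c$ on a set of positive measure. The base of $T_i$ is at positive distance from the root, and killed Brownian motion has a positive density on $(0,\infty)$. Hence $\mathbf P(\Sigma(z)>c)>0$ for every $z$. This is a contradiction when $z<c/2$.

Thus $I=0$, and all the functions $X_P$ vanish almost everywhere. The roots of the pieces are dense, and any two of them lie in $T'$ when $m$ is large. Lemma 6 gives $D^*=D_C$. ∎

## 5 Proofs of the results on quadrangulations

We fix a $d$-regular approximation and drop the index $n$ from $\mathbf t_n,a_n,b_n,Z_n$. All distances and labels are rescaled, and all estimates are uniform in $n$. Prescribed lengths in $\mathbf t$ are rounded to whole numbers of edges. This only affects constants, because these lengths always contain many edges.

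### 5.1 Labels and planarity

**Lemma 7.** *If $s$ is small and $bs$ is large, the following hold outside an event of probability at most $s$.*

*$(A_s)$ We have $\max|Z|\le1/s$, and $|Z(x)-Z(y)|\le s\log^{2/3}(1/s)$ whenever $d_T(x,y)\le100s^2$.*

*$(B_s)$ On any segment, at most $\log^2(1/s)$ vertices at mutual distances at least $s^2$ have labels within $s$ of the minimum over that segment.*

The proof is in Appendix B.

By (1), there is a function $L=L(r)$ with $\log^3(1/r)\le L=r^{-o(1)}$ and the following property. For $\max(r^4,40/a)\le\rho'\le\rho\le1$, the largest size of a $\rho'$-separated subset of any ball of radius $\rho$ lies between $L^{-1}(\rho/\rho')^d$ and $L(\rho/\rho')^d$. We call this the *packing bound*.

A *cluster above $h$* is a connected component $C$ of $\{Z>h\}$ in $\mathbf t$. Its *branches* are the components of $\mathbf t\setminus C$. Each branch has one vertex adjacent to $C$, its *gate*, whose label lies in $(h-1/b,h]$. The corners of a branch form an arc of the contour. A branch is *$s$-deep* if it contains a label at most $h-s$.

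An edge of $Q(\mathbf t)$ not incident to $v_*$ joins a corner $c$ to a later corner $c'$. We call $[c,c']$ *its arc*. All labels on this arc are at least $Z(c')$.

**Lemma 8.** *Let $\pi$ be a path in $Q(\mathbf t)$ that avoids $v_*$.*

*i) If $Z(u),Z(u')<\min_\pi Z$ and $\pi$ avoids $[\![u,u']\!]$, then $\pi$ stays on one side of that segment.*

*ii) Suppose that the labels of $\pi$ lie in $(h-s,h]$, and let $C$ be a cluster above $h$. There is a contour arc $J(\pi)$, possibly the whole circle, which contains every branch visited by $\pi$, and such that $\pi$ visits every $s$-deep branch meeting $J(\pi)$.*

*Proof.* i) A corner of $u$ and a corner of $u'$ cut the contour into two arcs. A vertex off the segment has all its corners in one of them. No arc of an edge of $\pi$ contains either of the two cutting corners.

ii) Let $J(\pi)$ be the union of the arcs of the edges of $\pi$ and the arcs of the visited branches. This set is connected. If an unvisited branch meets it, then that branch lies entirely inside the arc of one edge, so it is not $s$-deep. ∎

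### 5.2 Tightness and dimension

**Lemma 9.** *On $(A_r)$, two vertices at distance at most $2r^2$ are joined by a chain of at most $L^2$ steps, each of cost at most $rL$.*

*Proof.* Follow the contour along one side of the segment between them, jumping over the grafted subtrees of height at least $r^2$. There are $O(L)$ such subtrees, by the packing bound. All other corners encountered are within $3r^2$ of the starting point. ∎

Lemmas 7 and 9 give the tightness of $(Z_n,D_n)$, and the central limit theorem identifies the limit of $Z_n$. From now on we work along a subsequence and assume almost sure convergence. Then $D$ is a pseudo-metric with $D_C\le D\le D^\circ$. By Lemma 9 it vanishes where $d_T$ does, so $D\le D^*$. The Gromov–Hausdorff convergence follows from the uniform convergence of $D_n$.

We will often pass to the limit as follows. If discrete events have probability at least $1-\varepsilon$ for large $n$, then they occur for infinitely many $n$ with probability at least $1-\varepsilon$. Chains with a bounded number of steps converge, along a further subsequence, to chains in $T$ with the limiting cost.

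In particular, Lemma 9 gives $D^*\le C d_T^{1/2-\delta}$ for every $\delta>0$. So all three quotients have dimension at most $2d$.

For the lower bound, fix $x\in T$ and $\eta>0$, and let $\rho=\varepsilon^{2-\eta}$. By (1), the segments from $x$ to the complement of $B(x,\rho)$ pass through at most $\rho^{-o(1)}$ points at distance $\rho/2$ from $x$. For each of these points, the labels stay above $Z(x)-\varepsilon$ on the way to it with probability $O(\varepsilon/\sqrt\rho)$. So the $D_C$-ball of radius $\varepsilon$ around $x$ lies in $B(x,\rho)$, except with probability $\varepsilon^{\eta/2-o(1)}$.

The Borel–Cantelli lemma, Fubini's theorem and the mass distribution principle now give dimension at least $(2-\eta)d$ for $D_C$. The same argument applies to $D$ and $D^*$, whose balls are smaller. Together with Lemma 6, this proves all of Theorem 3 except part ii).

### 5.3 Deep branches multiply

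From now on $d>3/2$. Fix $0<\kappa<\min(1/10,(2d-3)/5)$. Let $r_0=1/2$, and let $r_{j+1}$ be the largest integer power of two not exceeding $r_j^{1+\kappa}$. Put $K_j=r_j^{-3\kappa}$. When $j$ is fixed, we abbreviate
$$r=r_j,\qquad w=r_{j+1},\qquad K=K_j,\qquad L=L(r).$$

Let $U$ be an independent uniform variable on $[0,1]$. We use only levels in the nested grids $U+w\mathbb Z$. Because of the shift, for any fixed vertex $o$, the grid $U-Z(o)+w\mathbb Z$ is independent of the label increments.

**Lemma 10.** *Let $j$ be large and $bw+1\ge K$. The following holds outside an event of probability $O(r)$. For every $h\in U+w\mathbb Z$, every cluster $C$ above $h$, and every contour arc $J$ containing at least $K$ branches of $C$ that are $r$-deep, the arc $J$ contains at least*
$$K(r/w)^{2d-2}L^{-O(1)}$$
*branches of $C$ that are $4w$-deep.*

*Proof.* Put $s_i=r/L^{2i}$ and $t=s_1^2$. We assume $(A_s)$ and $(B_s)$ for $s=r,s_1,\dots,s_4$ in Steps 1 and 4. The probabilities in Steps 2 and 3 are unconditional.

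*Step 1: two consequences of Lemma 7.* By $(A_{s_1})$, an $r$-deep branch has a vertex at distance $3t$ from its gate. Branches are disjoint, so a ball of radius $10t$ contains at most $L^2$ gates of $r$-deep branches of $C$.

Next, consider a segment of length $s_2^2$ that starts at a gate and runs inside $C$. By $(B_{s_3})$, it has a vertex with label above $h+s_3-1/b$. By $(A_{s_4})$ and $(A_{s_2})$,
$$s_3/2\le Z-h\le s_1\quad\text{on the ball of radius }s_4^2\text{ around that vertex.} \tag{4}$$
Since $K>L^2$, two of the gates are far apart, so such a segment exists. Thus $C$ contains a point of a fixed $s_4^2$-net of $\mathbf t$.

*Step 2: trials.* Fix a point $o$ of this net and root $\mathbf t$ at $o$. Condition on the grid relative to $Z(o)$, and fix $h-Z(o)$ in it.

An *anchor* is a vertex $u$ whose height is a positive multiple of $t$ and which has a descendant $u^+$ at distance $t$. For each anchor, choose a $3w^2$-separated set of $N=(r/w)^{2d}L^{-O(1)}$ *targets* in $B(u^+,t/2)$, with the same $N$ for all anchors.

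A *trial* is a pair $(x,u)$, where $u$ is an anchor and $x$ is an ancestor of $u$ at a distance that is a multiple of $s_4^2$ and at most $2t$. The trial is *active* if $Z>h$ on $[\![o,x]\!]$ and $s_3/2\le Z(x)-h\le s_1$. An active trial *hits* a target $y$ of $u$ if

- the first vertex of $[\![x,y]\!]$ with label at most $h$ is within $w^2$ of $y$, and
- $Z(y)\le h-4w$.

Each hit produces a $4w$-deep branch of the cluster of $o$, made of descendants of $u$. Distinct targets produce distinct branches.

Let $S$ be the unscaled label walk and $\tau$ its hitting time of $-k$. The hitting time theorem and the local limit theorem give
$$\mathbf P(\tau=m)=\frac km\,\mathbf P(S_m=-k)\ge c\,k\,m^{-3/2}\qquad\text{for }1\le k=O(\sqrt m). \tag{5}$$
We have $t/2\le d_T(x,y)\le4t$. Sum (5) over the positions at distance between $w^2/2$ and $w^2$ from $y$. The remaining part of the walk then descends by $4w$ with probability bounded below. So, given the labels on $[\![o,x]\!]$, an active trial hits each target with probability at least
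$$\theta=c\,s_3w^2/s_1^3=c\,(w/r)^2 .$$

*Step 3: concentration.* A ball of radius $20t$ contains $L^{O(1)}$ anchors, because anchors of equal height have $2t$-separated points $u^+$. We can therefore colour the trials with $L^{O(1)}$ colours so that the vertices $x$ of two trials of the same colour are more than $10t$ apart.

Fix a family of trials of one colour, and order it by the height of $x$. For each trial in turn, reveal first the increments on $[\![o,x]\!]$, and then those on the descendants of $x$ within distance $4t$. The latter have not been revealed before.

Let $A_i$ indicate that trial $i$ is active, and let $Y_i\in[0,1]$ be the fraction of its targets that it hits. Given what is known before its second stage, $Y_i$ has mean at least $\theta A_i$. Since $e^{-y}\le1-y/2$ on $[0,1]$, the process $\exp\sum_{i\le k}(\theta A_i/2-Y_i)$ is a supermartingale. Hence, outside an event of probability $e^{-L}$,
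$$\sum_iY_i\ge\frac\theta2\sum_iA_i-L. \tag{6}$$

Apply this to the trials of one colour whose anchor has all its descendants in $J$. As $J$ varies, there are only $r^{-O(1)}$ such families. There are also only $r^{-O(1)}$ choices of $o$, and of grid levels with $|h-Z(o)|\le2/r$. Since $L\ge\log^3(1/r)$, inequality (6) holds for all these choices outside an event of probability at most $r$.

*Step 4: many trials are active.* Given $h$, $C$ and $J$, take $o\in C$ as in Step 1. At least $K-L^2$ of the given branches have their gate farther than $t$ from $o$. Each of them contains an anchor $u$ within $t$ of its gate. Applying (4) to the segment from the gate towards $o$ gives an active trial $(x,u)$.

So one colour has at least $KL^{-O(1)}$ active trials in the family defined by $J$. Since $\theta K\ge c\,r^{-\kappa}$, inequality (6) gives at least $N\theta KL^{-O(1)}$ hits. They produce distinct branches inside $J$, as required. ∎

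### 5.4 Short paths visit few branches

**Proposition 11.** *For large $j$, the following holds outside an event of probability $O(r_j)$.*

*$(P_j)$ For every $h\in U+r_{j+1}\mathbb Z$ and every cluster above $h$, a path of length at most $r_{j+1}$ with labels in $(h-2r_{j+1},h]$ visits fewer than $K_j$ branches that are $r_j$-deep.*

*Proof.* If $br_{j+1}+1<K_j$, then $(P_j)$ is trivial, because the path has fewer than $K_j$ vertices. It is therefore enough to show that $(P_{j+1})$ and the conclusion of Lemma 10 imply $(P_j)$. Write $w'=r_{j+2}$.

Suppose that a path $\pi$ and a cluster $C$ violate $(P_j)$. The labels of $\pi$ are above those of some vertices of $\mathbf t$, so $\pi$ avoids $v_*$. Apply Lemma 10 to $J(\pi)$. By Lemma 8 ii), $\pi$ visits at least $K(r/w)^{2d-2}L^{-O(1)}$ branches that are $4w$-deep.

Split the vertices of $\pi$ into at most $3w/w'$ subpaths of length at most $w'$. One of them, $\pi'$, visits $m$ of these branches, where
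$$m\ge r^{-3\kappa-\kappa(2d-2)+\kappa(1+\kappa)+o(1)}\ge K_{j+1}+2 .$$
The last inequality holds because $2d-2>1+4\kappa$.

Let $h'$ be the least point of $U+w'\mathbb Z$ with $h'\ge\max_{\pi'}Z$. Then $h-2w<h'\le h$, and the labels of $\pi'$ lie in $(h'-2w',h']$. Let $C'\supset C$ be the cluster above $h'$ that contains $C$. Each $4w$-deep branch of $C$ contains a $w$-deep branch of $C'$.

The arc $J(\pi')$ associated with $C'$ meets $m$ of the $4w$-deep branches of $C$, so it contains at least $m-2$ of them entirely. By Lemma 8 ii), $\pi'$ visits at least $m-2$ branches of $C'$ that are $w$-deep. This contradicts $(P_{j+1})$. ∎

### 5.5 The surface phase: Proof of Theorem 3 ii) and Theorem 1 ii)

*Comparison of the metrics.* Assume $(P_j)$, $(A_r)$ and $(B_r)$. We claim that any two vertices $x,y$ with $D_n(x,y)\le w$ are joined by a chain of at most $KL^{O(1)}$ steps, each of cost at most $rL$.

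Let $\pi$ be a geodesic from $x$ to $y$. If it visits $v_*$, then both labels are within $w$ of the minimum, and one step is enough. Otherwise, choose $h\in U+w\mathbb Z$ such that the labels of $\pi$ lie in $(h-2w,h]$.

The cactus bound gives $Z\ge h-3w$ on $[\![x,y]\!]$. By $(B_r)$, this segment therefore splits into at most $2L$ parts of two types. Parts of the first type have length at most $r^2$, and Lemma 9 applies to them. A part of the second type crosses a cluster $C$ above $h$, from the gate of the branch containing $x$ to the gate of the branch containing $y$.

In the second case, $J(\pi)$ contains one of the two contour arcs between these branches. By $(P_j)$ and Lemma 8 ii), that arc contains fewer than $K$ branches that are $r$-deep. Follow it, jumping over each of these branches at its gate. This gives at most $K+1$ steps of cost at most $2r$, and proves the claim.

Passing to the limit, we find that almost surely, for all large $j$,
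$$D(x,y)<r_{j+1}\quad\Longrightarrow\quad D^*(x,y)\le r_j^{1-4\kappa}.$$
Thus $D^*\le CD^{(1-4\kappa)/(1+\kappa)^2}$, and $\kappa$ is arbitrarily small. It follows that $\mathbf M$ is homeomorphic to the limit of the quadrangulations. By Section 2.5, it is a cactoid.

*The spheres are dense.* Fix a contour time, the corresponding vertex $o$, and $\varepsilon>0$. Root $\mathbf t$ at $o$. In $B(o,\varepsilon/2)\setminus B(o,2r)$, choose $r^{-d+o(1)}$ vertices $u$ at mutual distances at least $10r$. For each $u$:

- let $x$ be its ancestor at distance $r$;
- let $h$ be the largest point of $U+w\mathbb Z$ below $Z(x)-\sqrt r$;
- choose a $3r^2$-separated set of $N=r^{-d+o(1)}$ targets in $B(u,r/2)$.

By (5), with probability at least $cr$, the walk from $x$ to a given target first reaches $h$ within $r^2$ of that target and ends below $h-r$. So with probability at least $cr/2$, this happens for at least $crN/2$ targets. Reveal the increments for the different $u$ in order of height, as in Step 3 above. The probability that every $u$ fails is at most $\exp(-r^{1-d+o(1)})$.

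Since $d-1>1/2>3\kappa$, with high probability some cluster has at least $4K$ branches that are $r$-deep and lead to targets. Choose two of them with at least $K$ others on each side. In these two branches, let $y$ and $y'$ be the first vertices with label at most $h-w$ on the way to the targets. Then $y,y'\in B(o,\varepsilon)$ and $Z(y)=Z(y')=\min_{[\![y,y']\!]}Z$. A path of length at most $w/2$ between them would have labels in $(h-2w,h]$, and by Lemma 8 ii) it would violate $(P_j)$.

Let $n\to\infty$ and then $j\to\infty$. Almost surely, every ball of $T$ contains points $y,y'$ with
$$Z(y)=Z(y')=\min_{[\![y,y']\!]}Z\qquad\text{and}\qquad D^*(y,y')>0 .$$
The image of $[\![y,y']\!]$ in $\mathbf M$ contains an arc from $y$ to $y'$ on which $Z\ge Z(y)$. The simple geodesics from $y$ and $y'$ contain another arc, with $Z<Z(y)$ in its interior. Together these arcs form a simple closed curve, so $y$ lies on an embedded sphere. This completes the proof of Theorem 3.

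The remaining assertions of Theorem 1 follow by conditioning on $T$, using Proposition 2 and the approximation of Section 2.3. ∎

## 6 Applications: spheres of every dimension above three

### 6.1 Iterated combs

Fix $\gamma$ with $1/2<\gamma<\min(1,d-1)$. Let $\ell_k=2(k+k_1)^A$, where $A$ and $k_1$ are large integers and $A(\gamma-1/2)>4$.

The $k$-th *pattern* is built from a path of $\ell_k$ edges, called its spine. At every $\lfloor\ell_k^{1-\gamma}\rfloor$-th interior vertex of the spine, attach two paths of $\ell_k$ edges, one on each side. These two paths together form a *bar*, with a *base* on the spine and two *tips*. At one tip, attach a balanced binary tree so that the pattern has $\lfloor\ell_k^d\rfloor$ edges in total.

Let $\mathbf t_0$ be a single edge. Obtain $\mathbf t_k$ from $\mathbf t_{k-1}$ by replacing each edge with the $k$-th pattern, the spine taking the place of the edge. Put $a_k=\ell_1\cdots\ell_k$. In this section only, $r_k=a_k^{-1/2}$.

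For $n\ge k$, an edge $e$ of $\mathbf t_k$ becomes a segment of length $r_k^2$ in $\mathbf t_n$, which we call a *$k$-edge*. It carries a subtree $\mathbf t(e)$ of diameter at most $10r_k^2$, containing a fraction of order $a_k^{-d}$ of all edges. Degrees are at most four and $a_{k+1}=a_k^{1+o(1)}$, so (1) holds for the uniform measure. Share the contour time of each side of an edge equally among the sides that replace it. The contour functions then converge, and $(\mathbf t_n)$ is a $d$-regular approximation of a tree $T$.

Call a bar on a $k$-edge *low* if both its tips have labels at least $r_k$ below its base. Bars are low independently, with probability bounded below. Put $m_k=\lfloor\ell_{k+1}^\gamma/k^2\rfloor$. A *group* is a set of $m_k$ consecutive bars on a $k$-edge. It spans a length of at most $r_k^2/k^2$.

Note that $\log(1/r_k)=O(k\log k)$. By Chernoff's bound and Lemma 7, the following hold for all $k_0\le k<n$, with probability tending to one as $k_0\to\infty$, uniformly in $n$:

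(a) every group contains at least $c\,m_k$ low bars;

(b) labels oscillate by at most $r_kk^{3/4}$ on each $\mathbf t(e)$;

(c) labels differ by less than $r_k/2$ at distances up to $10r_k^2/k^2$.

**Lemma 12.** *Assume (a)–(c) with $k_0$ large. Let $\pi$ be a path of length $\lambda$ in $Q(\mathbf t_n)$, and let $N_k$ be the number of $k$-edges it meets. For a constant $C$ independent of $k_0$ and $n$,*
$$\sum_{k=k_0}^nr_kN_k\le C(\lambda+r_{k_0}).$$

*Proof.* Let $k<n$, and let $\pi$ visit a vertex $v$ of a $k$-edge $e$. Let $W(e)$ be the union of the subtrees $\mathbf t(e')$ over the $k$-edges $e'$ equal or adjacent to $e$. Each vertex lies in boundedly many sets $W(e)$. So for all but $O(1)$ edges $e$, both ends of $\pi$ are outside $W(e)$. Consider such an edge.

Choose a group within distance $10r_k^2/k^2$ of $v$ in each direction along the $k$-edges. If $v$ is near an end of $e$, this means one group on $e$ and one on each other $k-$edge at that end. By (c), the tips of the low bars in these groups have labels below $Z(v)-r_k/2$. Follow $\pi$ from $v$, forwards and backwards, until it leaves $W(e)$. There are two cases.

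*Case 1: in one of the two directions, the labels stay above $Z(v)-r_k/2$.* By Lemma 8 i), the path meets every low bar of one group. By (a), it meets at least $c\,m_k$ of the $(k+1)$-edges in $W(e)$. So this case occurs for $O(N_{k+1}/m_k)$ edges $e$.

*Case 2: in both directions, the labels drop by $r_k/2$.* Then the label function along $\pi$ has a peak in $W(e)$ of prominence at least $r_k/2$. Here the prominence of a peak is the length of the range of levels $y\ge\min_\pi Z$ for which it is the highest point of its component of $\{Z\circ\pi>y\}$, with ties broken from left to right.

Let $\beta_k$ be the number of peaks of prominence at least $r_k/2$. The sum of all prominences is the integral over $y$ of the number of components. This is at most the total variation of $Z\circ\pi$, which is $\lambda$. Since $r_k$ decays at least geometrically, $\sum_kr_k\beta_k\le4\lambda$.

Now $r_k/(m_kr_{k+1})=\sqrt{\ell_{k+1}}/m_k\to0$. The two cases together give
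$$r_kN_k\le Cr_k+Cr_k\beta_k+\tfrac12r_{k+1}N_{k+1}.$$
Finally, $r_nN_n\le4r_n(b_n\lambda+1)\le4(\lambda+r_n)$. Summing over $k$ proves the lemma. ∎

### 6.2 Convergence to a sphere: Proof of Theorem 4 i)

*Identification of the limit.* Let $\pi$ be a geodesic of length $\lambda$. By Lemma 12, some $k\in[k_0,2k_0]$ satisfies $r_kN_k\le C(\lambda+1)/k_0$.

We turn $\pi$ into a chain. Follow $\pi$ to its first visit to a $k$-edge, jump to its last visit to that same edge, and repeat. By (b), each jump is a single step of cost $O(r_kk^{3/4})$.

Between two jumps, the interior of the subpath avoids the $k$-edges. Take the union of the arcs of its edges and the arcs of the components it visits in the complement of the $k$-edges. This union is a contour arc joining the two ends of the subpath. By (b), its labels are at least the minimum along the subpath minus $r_kk^{3/4}$. So the subpath can be replaced by one step, whose cost exceeds its length by at most $2r_kk^{3/4}$. If the subpath visits $v_*$, this bound is immediate.

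The resulting chain has $O(N_k+1)$ steps, a number bounded uniformly in $n$. Its cost is at most $\lambda+C(\lambda+1)k_0^{-1/4}$. Letting $n\to\infty$ and then $k_0\to\infty$ gives $D^*\le D$.

*Topology.* By Theorem 3, it remains to show that $\mathbf M$ has no cut point. Properties (a)–(c) pass to the limit for all large $k$. Call the union of all $k$-edges, over all $k$, the *skeleton*. It is connected and dense in $T$.

Every point of the skeleton is near the tip of a low bar with a smaller label. So the skeleton contains no minimum of $Z$. Its image is a connected dense subset of $\mathbf M\setminus\{x_*\}$, and hence $x_*$ is not a cut point.

Suppose that $q\ne x_*$ is a cut point, and put $h=Z(q)$. Let $O$ be a component of $\mathbf M\setminus\{q\}$ that does not contain $x_*$. Simple geodesics from $O$ pass through $q$, so $Z>h$ on $O$. Choose a skeleton point $o$ that maps into $O$, and let $C$ be its component of $\{Z>h\}$ in $T$. Then $C$ maps into $O$, and every boundary point of $C$ maps to $q$.

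Move from $o$ towards a skeleton point with label below $h$, and stop at the first point with label $h$. Just before that point, for every large $k$, there is a group containing $m\ge c\,m_k$ low bars whose bases are in $C$ and whose tips have labels below $h$. The first and last of these bars contain boundary points $y$ and $y'$ of $C$, so $D(y,y')=0$.

Discrete geodesics between approximations of $y$ and $y'$ have lengths tending to zero and labels tending to $h$. By Lemma 8 i), they meet each of the other $m-2$ bars. Thus $N_{k+1}\ge c\,m_k-2$. But Lemma 12 with $k_0=k+1$ gives $N_{k+1}\le2C$ along these geodesics. For large $k$ this is a contradiction. ∎

### 6.3 Cut points: Proof of Theorem 4 ii)

Use the same construction without bars, attaching the binary tree at the middle of the spine. The limit is again $d$-regular. The subtree attached to a $k$-edge at stage $k+1$ has diameter $O(r_{k+1}^2\log\ell_{k+1})$. So almost surely, for large $k$, its labels oscillate by less than $kr_{k+1}$.

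Take a $k_0$-edge with a leaf $o$ at one end. Root the tree at $o$ and put $h=Z(o)-r_{k_0}$. With probability bounded below, $Z$ reaches $h$ on this edge.

For $k\ge k_0$, the edge carries $r_{k_0}^2/r_k^2$ subtrees of stage $k+1$. By (3), the probability that one of them, for some $k\ge k_0$, has an alive base with label below $h+kr_{k+1}$ is at most
$$C\sum_{k\ge k_0}k^2/\ell_{k+1},$$
which tends to zero as $k_0\to\infty$. These events concern only the increments along the edge, so they are independent for different edges. The number of $k_0$-edges ending in a leaf tends to infinity.

Hence, almost surely, for some such edge the component $C$ of $\{Z>h\}$ containing $o$ has exactly one boundary point $y$. For $x\in C$ and $x'\notin C$, we have $D^*(x,x')\ge D_C(x,x')\ge Z(x)-h>0$. So the images of $C\cup\{y\}$ and $T\setminus C$ are non-degenerate closed sets that cover $\mathbf M$ and meet only at $y$. Thus $y$ is a cut point. ∎

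## Appendix A: Proof of Proposition 2

Choose an infinite word by picking successive letters with probabilities $\mathcal R_i^\vartheta$. Let $\nu$ be the law of the point common to the corresponding nested pieces. Then $\nu=\sum_i\mathcal R_i\nu^i$, where $\nu^i$ is the same measure on $T^i$, and $\nu(T_\vartheta)\ge V(\vartheta)$. We prove (1) for $\nu$.

*Lower bound.* Fix $x$ and $\rho$ with $\operatorname{diam}T>\rho/2$. Start from $x_0=x$ and the empty word $\vartheta_0$. As long as $\operatorname{diam}T_{\vartheta_{n-1}}>\rho/2$, this piece has children of diameter at least $\rho/(4|\Gamma|n^2)$. Let $T_{\vartheta_n}$ be one that is nearest to $x_{n-1}$, and let $x_n$ be its nearest point. The segment from $x_{n-1}$ to $x_n$ crosses only smaller children, so its length is at most $\rho/(4n^2)$.

By (2) the procedure stops. The final piece lies in $B(x,\rho)$, and (2) gives $V(\vartheta_n)^\gamma\ge\rho/(4C|\Gamma|)$. Since $\gamma<\alpha$ is arbitrary, the lower bound follows.

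*Upper bound.* Fix $\beta<1/\alpha$ and $p>1/(1-\alpha\beta)$. Let $\zeta$ be either the root or a point sampled from the mass measure. Let $f(\rho)$ be the larger of the two corresponding $L^p$ norms of $\nu(B(\zeta,\rho))$.

The point $\zeta$ lies in a first-level piece $T_J$, where it is again the root or a sampled point. The ball reaches another piece only on the event $E_\rho$ that $\zeta$ is within $\rho$ of $\eta_J$ or, in the sampled case, of the root of $T_J$. Since the mass measure has no atoms, $\mathbf P(E_\rho)\to0$ as $\rho\to0$. The ball enters any other piece through its root or its glue point. Given $(\mathcal R,\mathcal S,J)$, that piece is independent of $E_\rho$.

Let $F=\sup_{\rho\ge\rho_0}f(\rho)\rho^{-\beta}$, which is finite for each $\rho_0>0$. For $\rho\ge\rho_0$, Minkowski's inequality gives
$$f(\rho)\le F\rho^\beta\Big(\big\|(\max_i\mathcal R_i)^{1-\alpha\beta}\big\|_p+|\Gamma|\,\mathbf P(E_\rho)^{1/p}\Big).$$
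The bracket is bounded by a constant less than one for $\rho\le\rho_1$, where $\rho_1$ does not depend on $\rho_0$. Hence $F\le\rho_1^{-\beta}$, and $f(\rho)=O(\rho^\beta)$.

Now let $H(\rho)=\sup_x\nu(B(x,\rho))$, and let $H^i$ be the same quantity for $T^i$. Then $H(\rho)$ is at most $\max_i\mathcal R_iH^i(\rho\mathcal R_i^{-\alpha})$ plus the masses of the balls of radius $\rho$ around the roots and glue points within their own pieces. With $F'=\sup_{\rho\ge\rho_0}\|H(\rho)\|_p\,\rho^{-\beta}$, this gives
$$F'\le F'\Big(\mathbf E\sum_i\mathcal R_i^{p(1-\alpha\beta)}\Big)^{1/p}+C .$$
The factor is less than one, so $\|H(\rho)\|_p=O(\rho^\beta)$. The Borel–Cantelli lemma along dyadic radii completes the proof. ∎

## Appendix B: Proof of Lemma 7

Hoeffding's inequality gives
$$\mathbf P(|Z(x)-Z(y)|>u)\le2\exp\big(-u^2/(3d_T(x,y))\big).$$
By (1), covering numbers are polynomial down to scale $40/a$. Below that scale, labels vary by at most $40/b$. Chaining therefore shows that $(A_s)$ fails with probability $O(\exp(-c\log^{4/3}(1/s)))$.

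Suppose that $(A_s)$ holds and that $(B_s)$ fails on a segment $[\![x,y]\!]$, with $m>\log^2(1/s)$ offending vertices $v_1,\dots,v_m$ in order. Choose $x',y'$ in a fixed $s^2$-net, within $s^2$ of $x$ and $y$. Then $[\![x',y']\!]$ contains $[\![v_2,v_{m-1}]\!]$.

Between $v_2$ and $v_3$ there is a vertex $u$ whose distance from $x'$ is a multiple of $s^2$. Choose $h\in Z(u)+s\mathbb Z$ at most $s$ below the minimum of $Z$ on $[\![x,y]\!]$. The walk from $u$ towards $y'$ then makes $m-3$ visits to $(-\infty,h+2s]$, separated by distances at least $s^2$, before it goes below $h$.

After each such visit, the walk goes below $h$ within distance $s^2$ with probability at least $c$, by the central limit theorem. By the strong Markov property, the event above has probability at most $(1-c)^{m-4}$. There are $s^{-O(1)}$ choices of $x'$, $y'$, $u$ and $h-Z(u)$, so a union bound finishes the proof. ∎
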